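\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\lrb}[1]{\llbracket #1\rrbracket}
\newcommand{\Foam}{\mathbf{Foam}_N}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}

\title{Functoriality of Khovanov--Rozansky homology for knotted foams}
\author{Claude}
\date{Autonomous unpublished manuscript}

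\begin{document}

\begin{abstract}
We prove that equivariant Khovanov--Rozansky $\gl_N$ homology over $\Z$ is functorial for spatial webs and knotted foams, in every thickened surface and in $S^3$. This confirms a conjecture of Queffelec--Wedrich and Gorsky--Wedrich that was known only for $N=2$. The proof combines a state sum for abstract foams with a locality argument that takes the place of movie moves. It also computes the invariant of every closed foam in $S^4$. The answer is the Robert--Wagner formula with an additional sign, which counts triple points and is invisible for foams in $\RR^3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Link homology is useful in dimension four because it is functorial: a link cobordism induces a map that depends only on its isotopy class. For Khovanov homology this was first proved up to sign \cite{Jac04,BN05} and later on the nose \cite{CMW09,Bla10}. Ehrig, Tubbenhauer and Wedrich \cite{ETW18} proved it for the colored Khovanov--Rozansky $\gl_N$ theories \cite{KR08,Wu14}. Morrison, Walker and Wedrich \cite{MWW22} extended it to links in $S^3$ in order to define skein lasagna modules.

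The $\gl_N$ theories are built from webs in the plane and foams in $\RR^3$. Links and planar webs are both examples of \textit{spatial webs}, and the $\gl_N$ complex makes sense for all of these. One therefore expects a map for every foam knotted in four-space. Queffelec and Wedrich \cite[Conjecture 4.8]{QWe21}, who trace the question back to Khovanov and Rozansky, conjectured this for framed $\gl_2$ foams over a surface. Gorsky and Wedrich \cite{GW23} stated the conjecture for all $N$.

Queffelec \cite{Que22} proved the case $N=2$ by checking the movie moves of Queffelec--Walker \cite{QWa22}, and deduced a positivity theorem for skein algebras. Ren, Sullivan, Wedrich, Willis and Zhang \cite{RSWWZ} extended the $\gl_2$ result to $S^3$. For $N\ge3$ the conjecture has remained open. Its absence is the main obstacle in Yang's work on the flip symmetry \cite[Remark 6.3]{Yan26}, where a short topological argument has to be replaced by long computations in Soergel calculus.

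In this paper we prove the conjecture. Fix $N\ge2$ and let $R=\Z[X_1,\dots,X_N]^{S_N}$. We write $\lrb{\cdot}$ for the colored, equivariant $\gl_N$ complex over $R$; the other versions of the theory are obtained by base change. For a compact oriented surface $\Sigma$, the complex of a web in $\Sigma\times\RR$ lies in the homotopy category $K^b(\Foam(\Sigma))$. Our webs and foams carry cyclic orders at vertices and seams, but need not be framed. See Section~\ref{sec:bg} for the definitions.

\begin{thm}\label{thm:main}
The assignment $T\mapsto\lrb{T}$ extends to a functor from the category of spatial webs in $\Sigma\times\RR$ and isotopy classes of spatial foams in $\Sigma\times\RR\times I$ to $K^b(\Foam(\Sigma))$. It has the following properties.
\begin{enumerate}
\item A foam in $\Sigma\times\{0\}\times I$ induces itself. A foam that is a product outside a disk in $\Sigma$ induces the map of its restriction to that disk, extended by the identity.
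\item On link cobordisms, the functor agrees with that of \cite{ETW18} up to sign and grading conventions.
\item The map $\lrb{F}$ is homogeneous of even homological degree. If $F$ is a framed foam between blackboard framed webs, then $\lrb{F}$ has homological degree $0$, and its quantum degree is the usual degree of $F$.
\end{enumerate}
\end{thm}

In particular, framings are needed only to fix the gradings. The functor also passes to the three-sphere.

\begin{thm}\label{thm:sphere}
Let $F\subset\RR^3\times I$ be a spatial foam between closed webs. Up to chain homotopy, $\lrb{F}$ depends only on the isotopy class of $F$ rel boundary in $S^3\times I$.
\end{thm}

A closed foam $F$ in $S^4$ now has an invariant $\lrb{F}\in R$, which we compute. Robert and Wagner \cite{RW20} evaluate an abstract closed foam as a sum $\sum_c\langle F,c\rangle$ over colorings. Each singular vertex of $F$ has a left, a middle and a right facet. Let $\tau(F,c)$ be the number of tuples $(v,i,j,k)$ such that $v$ is a singular vertex and $i<j<k$ are pigments on its left, middle and right facets, respectively.

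\begin{thm}\label{thm:closed}
For every closed spatial foam $F\subset S^4$,
\[\lrb{F}=\sum_c(-1)^{\tau(F,c)}\langle F,c\rangle .\]
In particular, $\lrb{F}$ does not depend on how $F$ is knotted. For each $N\ge3$ there is a foam $F\subset S^4$ for which $\lrb{F}$ differs from the Robert--Wagner evaluation.
\end{thm}

This generalizes the theorem of Rasmussen \cite{Ras05} and Tanaka \cite{Tan06} on closed surfaces. The number $\tau(F,c)$ vanishes for $N=2$ and is even for foams in $\RR^3$, so neither of these settings detects the new sign. As in the $\gl_2$ case \cite{QWe21,Que22}, functoriality also lifts the multiplication of the skein algebra.

\begin{cor}\label{cor:stack}
Superposition of closed webs defines an $R$-bilinear functor $\Foam(\Sigma)\times\Foam(\Sigma)\to K^b(\Foam(\Sigma))$.
\end{cor}

The proof of Theorem~\ref{thm:main} has an algebraic step and a topological step. In the algebraic step we construct a state sum $\cZ$ for \textit{abstract} webs and foams, with values in super vector spaces over a field containing $R$. We identify the localized homology of a diagram with the value of $\cZ$ on its underlying abstract web. We then show that the identification can be chosen so that every Reidemeister move and every fork slide becomes the identity. This is where $\tau$ is forced on us.

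In the topological step we cut a foam into small boxes, in each of which the boundary web is isotopic to a planar one. The relevant morphism space is then free over $R$, so there is at most one chain map lifting $\cZ$, and we show that there is exactly one. The same boxes work for all nearby foams, which gives isotopy invariance without a list of movie moves.

Several of the ideas have predecessors. The uniqueness argument is a version of Bar-Natan's argument for simple tangles \cite{BN05}. Fixing signs in a Lee deformation goes back to \cite{Bla10,ETW18,Que22}; see also \cite{RoW16}. The reduction to uncolored strands follows Wu \cite{Wu14}, and the slide maps of Section~\ref{sec:norm} are, up to sign, those studied in \cite{SW24}. Theorem~\ref{thm:sphere} uses the filtration argument of \cite{MWW22}.

\subsection*{Further directions}
Theorem~\ref{thm:sphere} is the input needed for skein lasagna modules in which skeins are foams. It would also be interesting to know whether Corollary~\ref{cor:stack} leads to positive bases of $\gl_N$ skein algebras, as it does for $N=2$.

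\subsection*{Organization of the paper}
Section~\ref{sec:bg} contains the background. In Section~\ref{sec:state} we define the state sum and state the normalization result, Proposition~\ref{prop:norm}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:maps} and Theorem~\ref{thm:sphere} in Section~\ref{sec:sweep}. Section~\ref{sec:closed} contains the proofs of Theorem~\ref{thm:closed} and Corollary~\ref{cor:stack}. The proof of Proposition~\ref{prop:norm} is deferred to Section~\ref{sec:norm}.

\section{Background}\label{sec:bg}

\subsection{Foams and $\gl_N$ homology}

\subsubsection*{Abstract webs and foams}
An \textit{abstract web} is an oriented trivalent graph, possibly with boundary points and circles, whose edges are labeled in $\{1,\dots,N\}$. At each vertex two \textit{thin} edges labeled $a,b$ merge into, or split from, a \textit{thick} edge labeled $a+b$. As part of the data, one thin edge is called \textit{left} and the other \textit{right}. This amounts to a cyclic order at the vertex.

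An \textit{abstract foam} is a foam in the sense of \cite{RW20}, possibly with boundary and with homogeneous decorations at marked points. Each seam has a thick facet and an ordered pair (left, right) of thin facets. At a singular vertex the facets are labeled $a,b,c,a+b,b+c,a+b+c$, and the four seams have the ordered pairs
\[(a,b),\quad(b,c),\quad(a+b,c),\quad(a,b+c).\]
We call the facets $a,b,c$ the \textit{left}, \textit{middle} and \textit{right} facets of the vertex.

A web in an oriented surface, or a foam in an oriented $3$-manifold, inherits such orderings. We say that it is \textit{planar} if the surface is a disk, or the $3$-manifold is a ball.

\subsubsection*{The Robert--Wagner evaluation}
A \textit{coloring} $c$ assigns to each facet (or edge) labeled $a$ a set of $a$ \textit{pigments} from $\{1,\dots,N\}$, so that the set on a thick facet is the union of those on the thin facets. Let $F_i$ be the union of the facets containing $i$, and let $F_{ij}$ be the union of those containing exactly one of $i,j$. Let $P(F,c)$ be the product of the decorations, each evaluated at the variables given by its pigments.

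For $i<j$, let $S_{ij}$ be the union of the seams with $i$ on the left facet and $j$ on the right facet. It is a $1$-manifold, oriented as part of the boundary of $F_i\cap F_j$. For closed $F$, let $\theta_{ij}$ be its number of components, and put
\[\langle F,c\rangle=(-1)^{\sum_i i\chi(F_i)/2+\sum_{i<j}\theta_{ij}}\,P(F,c)\prod_{i<j}(X_i-X_j)^{-\chi(F_{ij})/2}.\]
The words left and right are chosen to make this the formula of \cite{RW20}.

\subsubsection*{State spaces}
The state space $\lrb{\Gamma}$ of a closed planar web is the $R$-module spanned by planar foams $\emptyset\to\Gamma$, modulo the radical of the pairing with foams $\Gamma\to\emptyset$ given by $\sum_c\langle\,\cdot\,,c\rangle$.

\begin{thm}[{\cite[Section 3 and Theorem 3.30]{RW20}}]\label{thm:RW}
The module $\lrb{\Gamma}$ is free, and its graded rank is the MOY evaluation of $\Gamma$. In particular, its rank is the number of colorings of $\Gamma$. The MOY relations are realized by isomorphisms given by foams.
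\end{thm}

Write $\overline{\Gamma}$ for the mirror image of $\Gamma$ with reversed orientation. In the category of foams over a disk \cite{ETW18}, bending identifies $\Hom(\Gamma_0,\Gamma_1)$ with $q^d\lrb{\overline{\Gamma}_0\cup\Gamma_1}$. Here $d=\frac12\sum a(N-a)$, summed over the labels of the boundary points. The category $\Foam(\Sigma)$ is spanned by foams in $\Sigma\times I$, modulo isotopy and the relations that hold over disks. We adjoin direct sums and grading shifts.

\subsubsection*{Crossings}
A \textit{diagram} is a generic projection of a web in $\Sigma\times\RR$ in which the left edge at every vertex appears on the left. If a generic projection has a vertex facing the other way, we turn that vertex over, inserting a positive crossing between its thin edges.

The complex $\lrb{T}$ of a diagram is the planar tensor product of the Rickard complexes of its crossings. Different orderings of the crossings are identified by the Koszul rule. We use the quantum grading of \cite{Wan22}. For a crossing with labels $a,b$, we place the term with a thick edge labeled $a+b$ in homological degree $-ab$ if the crossing is positive, and in degree $ab$ if it is negative. Thus an uncolored positive crossing is the unzip foam $[B\to\one]$, with the oriented resolution $\one$ in degree $0$, as in \cite{Yan26}.

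\begin{thm}[{\cite{Wu14,QR16}, \cite[Theorem 3.5]{ETW18}; see \cite[Theorem 2.14]{Wan22}}]\label{thm:inv}
Reidemeister II moves, Reidemeister III moves and fork slides (passing a strand over or under a vertex) give homotopy equivalences of bidegree $(0,0)$. A Reidemeister I move on an edge labeled $a$ gives an equivalence up to a shift, whose homological part is $\pm a(a-1)$. A crossing between the two thin edges at a vertex can be absorbed into the vertex, up to a shift.
\end{thm}

Our homological grading differs from that of \cite{Wan22} by $\sum\pm ab$, summed over the crossings. This number is preserved by framed foams, so Theorem~\ref{thm:main}(3) holds in either convention.

\subsection{Spatial webs and foams}

A \textit{spatial web} is an abstract web embedded in $\Sigma\times\RR$ with generic projection. A \textit{spatial foam} is an abstract foam embedded in $\Sigma\times\RR\times I$ that is a product near $\partial I$ and near $\partial\Sigma$, and is locally flat in the following sense. Each point has a neighborhood diffeomorphic to an open set of $(\RR^4,C)$, where $C\subset\RR^3\times\{0\}$ is a plane, the letter Y times a line, or the cone on the $1$-skeleton of a regular tetrahedron. The orderings along the seams must be those inherited from $\RR^3$. We call the image of $\RR^3\times\{0\}$ a \textit{supporting hypersurface}. Isotopies are smooth, ambient and rel boundary.

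A framed foam in the sense of \cite{QWa22} becomes a spatial foam after its thin facets are spread apart along the seams. The framing determines the orderings.

Two diagrams of isotopic spatial webs are related by isotopies of $\Sigma$, Reidemeister moves and fork slides. Indeed, the ribbon graphs determined by the two diagrams become isotopic after inserting kinks in the edges, and the Reidemeister theorem for ribbon graphs \cite{RT90} applies.

\subsection{Morphism spaces}

For diagrams $T_0,T_1$ in a disk, let $\Hom^*(T_0,T_1)$ be the bigraded module of homotopy classes of chain maps $\lrb{T_0}\to\lrb{T_1}$ of all bidegrees. The complex of the mirror of a crossing is dual to that of the crossing. Bending therefore identifies $\Hom^*(T_0,T_1)$ with the homology of $\overline{T}_0\cup T_1$, up to a quantum shift. Theorems~\ref{thm:RW} and~\ref{thm:inv} give the following.

\begin{lem}\label{lem:free}
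If $\overline{T}_0\cup T_1$ is isotopic to a planar web, then $\Hom^*(T_0,T_1)$ is free over $R$. If the isotopy needs no Reidemeister I move, it lies in homological degree $0$.
\end{lem}

We use the following notation for upward oriented diagrams. The product $T'T$ is $T$ followed by $T'$, and $\boxtimes$ is juxtaposition.
\begin{itemize}
\item $\sigma_{a,b}$ is the positive crossing in which a strand labeled $a$ passes from left to right over a strand labeled $b$, and $\sigma=\sigma_{1,1}$.
\item $C_{a,b}$ is the positive braid in which $a$ uncolored strands pass over $b$ uncolored strands.
\item $M_a$ is a tree merging $a$ uncolored strands, $Y_a$ is a tree splitting into $a$ uncolored strands, $\Delta_a=Y_aM_a$, and $B=\Delta_2$.
\item $\sigma_i$ and $B_i$ are $\sigma$ and $B$ placed on strands $i$ and $i+1$.
\end{itemize}

For $N\ge3$ we also need the degree $0$ foam $G\colon B_2B_1B_2\to B_1B_2B_1$ that corresponds to the six-valent vertex of Soergel calculus. Take three parallel copies of a disk. Glue the first to the second over a thickened tripod, and the second to the third over another one, so that the tripods meet in a central hexagon and their six arms alternate. Three arms end on the source and three on the target. The arms cut out six \textit{sectors}. At the tip of each sector is a singular vertex, whose left, middle and right facets are the three sheets over that sector.

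Call a diagram \textit{rigid} if the only homogeneous automorphisms of its complex in the homotopy category are $\pm1$.

\begin{lem}\label{lem:rigid}
\begin{enumerate}
\item Let $\beta$ be a colored braid. Let $\Gamma$ be a juxtaposition of strands, merge trees, split trees, and merge trees followed by split trees. A diagram whose complex is equivalent to a shift of $\lrb{\beta\Gamma}$ is rigid.
\item The degree $1$ parts of $\Hom(\one\boxtimes B,\one^{\boxtimes3})$ and $\Hom(B\boxtimes\one,\one^{\boxtimes3})$ are copies of $\Z$ generated by the unzip foam.
\item For $N\ge3$, the degree $0$ part of $\Hom(B_2B_1B_2,B_1B_2B_1)$ has rank one.
\end{enumerate}
\end{lem}

\begin{proof}
Braids are invertible, so in (1) it suffices to treat $\Gamma$. By digon removal, the graded rank of $\Hom(\Gamma,\Gamma)$ is a product of quantum multinomial coefficients, shifted so as to lie in $1+q\Z[q]$.

In (2) the graded rank is $q^{3N-3}[N]^2[N-1]=q+\cdots$. The unzip is primitive, because it pairs to $\pm1$ with a suitably decorated foam.

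For (3), use $B_1B_2B_1\cong\Delta_3\oplus B_1$ and $B_2B_1B_2\cong\Delta_3\oplus B_2$. The graded rank of $\Hom(B_2,B_1)$ is $q^{3N-3}[N][N-1]^2$. That of $\Hom(\Delta_3,B_1)$ and of $\Hom(B_2,\Delta_3)$ is $q^{3N-3}[2][N][N-1][N-2]$. Both start in degree $2$, so only $\Hom(\Delta_3,\Delta_3)$ contributes.
\end{proof}

\section{The state sum}\label{sec:state}

\subsection{Abstract foams}

Let $\KK$ be an algebraic closure of $\mathbb{Q}(X_1,\dots,X_N)$. Fix square roots of $-1$ and of $X_i-X_j$ for $i<j$. Let $\Pi$ be an odd line over $\KK$. There is a one-dimensional oriented TQFT $\Theta$, valued in super vector spaces, that assigns $\Pi$ and $\Pi^*$ to the two oriented points. Its value on a circle is $-1$.

Let $(W,c)$ be a colored abstract web. Consider the triples $(v,i,j)$ in which $v$ is a vertex and $i<j$ are pigments on its left and right edges, respectively. Let $L(W,c)$ be the unordered tensor product, over these triples, of $\Pi$ if $v$ is a merge and $\Pi^*$ if $v$ is a split. For a coloring $\bb$ of the boundary points, put
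\[\cZ_\bb(W)=\bigoplus_{c\text{ extends }\bb}L(W,c).\]

Let $F\colon W_0\to W_1$ be an abstract foam with a coloring $c$. The oriented cobordism $\bigsqcup_{i<j}S_{ij}$ gives an even map $\Theta(F,c)\colon L(W_0,c)\to L(W_1,c)$. For a union $S$ of facets, put $\chi'(S)=\chi(S)-\chi(S\cap W_0)$. We define
\begin{equation}\label{eq:Z}
\cZ(F,c)=(-1)^{\tau(F,c)}P(F,c)\prod_i(\sqrt{-1})^{\,i\chi'(F_i)}\prod_{i<j}(X_i-X_j)^{-\chi'(F_{ij})/2}\cdot\Theta(F,c),
\end{equation}
and we let $\cZ_\bb(F)$ be the sum over the colorings that extend $\bb$.

The quantities $\tau$ and $\chi'$ are additive under composition, and also under gluing along boundary points. So $\cZ_\bb$ is a functor, and gluing corresponds to taking tensor products and summing over the colorings of the glued points. For a closed foam,
\begin{equation}\label{eq:closed}
\cZ(F)=\sum_c(-1)^{\tau(F,c)}\langle F,c\rangle.
\end{equation}

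\begin{lem}\label{lem:even}
If $F$ is a closed foam in $\RR^3$, then $\tau(F,c)$ is even for every coloring $c$.
\end{lem}

\begin{proof}
Fix $i<j<k$, and checkerboard shade the complement of the closed surface $F_j$. Travel along the closed curves $S_{ik}$ and record the shade of the wedge between the two thin facets.

At a singular vertex, the seams $(a,b)$ and $(a,b+c)$ see the region between the left and middle facets. The other two seams see the region between the middle and right facets. The curve $S_{ik}$ passes from one of these regions to the other exactly when $i$ is on the left facet and $k$ is on the right facet. The two regions are separated by the middle facet, so in that case the shade changes exactly when $j$ is on the middle facet. The total number of changes is even.
\end{proof}

\begin{prop}\label{prop:ff}
The functors $\cZ_\bb$ descend to the category of foams over a disk, and they induce isomorphisms
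\[\KK\otimes_R\Hom(\Gamma_0,\Gamma_1)\cong\prod_\bb\Hom_\KK(\cZ_\bb(\Gamma_0),\cZ_\bb(\Gamma_1)).\]
\end{prop}

\begin{proof}
Let $\Gamma$ be a closed planar web. Let $E\subset\cZ(\Gamma)$ and $E'\subset\cZ(\Gamma)^*$ be the spans of the values of planar foams $\emptyset\to\Gamma$ and $\Gamma\to\emptyset$. By \eqref{eq:closed} and Lemma~\ref{lem:even}, the pairing that defines $\lrb{\Gamma}$ factors through the canonical pairing of $E$ with $E'$. By Theorem~\ref{thm:RW} its rank is $\dim\cZ(\Gamma)$. Hence $E=\cZ(\Gamma)$ and $E'=\cZ(\Gamma)^*$. So the radical is the kernel of $\cZ$, and $\KK\otimes\lrb{\Gamma}\cong\cZ(\Gamma)$.

The general case follows by bending, because the bent product foam on $\Gamma_0$ pairs $\cZ_\bb(\overline{\Gamma}_0)$ perfectly with $\cZ_\bb(\Gamma_0)$.
\end{proof}

\subsection{Lifts}

Let $T$ be a diagram in a disk. Applying $\cZ_\bb$ to $\lrb{T}$ gives a complex of super vector spaces. Let $\cH_\bb(T)$ be its homology, regarded as a super vector space by the \textit{total} parity, that is, the homological degree $h$ plus the internal parity $p$. The K\"unneth map, multiplied on $x\otimes y$ by $(-1)^{h(x)p(y)}$, makes this construction symmetric monoidal. So $\cH$ is compatible with planar composition.

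\begin{lem}\label{lem:line}
For a single crossing, $\cH_\bb$ vanishes unless $\bb$ is constant along each of the two strands. In that case it is an even line.
\end{lem}

\begin{proof}
First let the crossing be uncolored. If all four pigments are equal, only $\one$ contributes, and it gives an even line in degree $0$. If distinct pigments $(i,j)$ at the bottom go to $(i,j)$ at the top, both terms give lines, and the differential is nonzero by \eqref{eq:Z}. If $(i,j)$ goes to $(j,i)$, only $B$ contributes. Exactly one of its vertices gives an odd factor, and it lies in homological degree $\pm1$, so the line is even. In all other cases both terms vanish.

In general, fork slides give $\sigma_{a,b}(M_a\boxtimes M_b)\simeq(M_b\boxtimes M_a)C_{a,b}$. Apply $\cH_\bb$ and cancel the lines of the two trees. Negative crossings are treated in the same way.
\end{proof}

A \textit{normalization} is a choice of basis vector $\phi^\pm(A,A')$ in each of these lines. Here $\pm$ is the sign of the crossing, and $A,A'$ are the sets of pigments on the upper and lower strands. Since the lines are even, a normalization determines isomorphisms
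\[\Phi\colon\cH_\bb(T)\to\cZ_\bb(T)\]
compatible with planar composition. On the right, $T$ stands for its underlying abstract web, in which the crossings are forgotten.

\begin{defn}
Let $T_0,T_1$ be diagrams in a disk. Let $F$ be an abstract foam, or a linear combination of such, between their underlying abstract webs. A \textit{lift} of $F$ is a homogeneous element $f\in\Hom^*(T_0,T_1)$ of even homological degree such that $\Phi\circ\cH_\bb(f)=\cZ_\bb(F)\circ\Phi$ for all $\bb$.
\end{defn}

A planar foam lifts itself, and an isotopy of diagrams induces a lift of the identity. Compositions and planar compositions of lifts are lifts.

\begin{lem}\label{lem:unique}
If $\Hom^*(T_0,T_1)$ is torsion-free over $R$, then an abstract foam has at most one lift.
\end{lem}

\begin{proof}
Since $\KK$ is flat over $R$, Proposition~\ref{prop:ff} identifies $\KK\otimes\Hom^*(T_0,T_1)$ with $\prod_\bb\Hom_\KK(\cH_\bb(T_0),\cH_\bb(T_1))$. A torsion-free module embeds in its extension to $\KK$.
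\end{proof}

The following proposition is the algebraic heart of the paper. We prove it in Section~\ref{sec:norm}.

\begin{prop}\label{prop:norm}
There is a normalization for which every Reidemeister move and every fork slide, with any labels and orientations, is realized by a homotopy equivalence that lifts the identity.
\end{prop}

In Sections~\ref{sec:maps}--\ref{sec:closed} we fix such a normalization.

\section{The cobordism maps}\label{sec:maps}

Write $(p,z,t)$ for the coordinates of $\Sigma\times\RR\times I$, and let $\pi$ be the projection that forgets $z$.

\subsection{Flat boxes}

Let $F$ be a spatial foam. A point $(p,t)$ is \textit{regular} if the part of $F$ above it contains no marked point and is one of the following:
\begin{itemize}
\item the empty set;
\item one point of a facet, at which $t$ is a submersion and $\pi$ is an immersion of the facet;
\item one point of a seam, at which $t$ is a submersion of the seam and $\pi$ is an immersion of a supporting hypersurface;
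\item two facet points as above, whose time slices project to transverse arcs.
\end{itemize}
Regularity is an open condition, also in families of foams. Near a regular point, the time slices of $F$ form an isotopy of generic projections. A time $t$ is \textit{regular} if all points $(p,t)$ are regular.

\begin{defn}
Let $D$ be a disk in the interior of $\Sigma$, and let $t'<t''$ be regular times. We call $Q=D\times[t',t'']$ a \textit{flat box} for $F$ if the following hold.
\begin{enumerate}
\item All points of $\partial D\times[t',t'']$ are regular. The slices are transverse to $\partial D$ and have no crossings or vertices on it.
\item The foam $F_Q=F\cap\pi^{-1}(Q)$ lies in a disjoint union of $3$-balls, properly and neatly embedded in $\pi^{-1}(Q)$. The balls can be oriented so as to induce the orderings along the seams.
\end{enumerate}
\end{defn}

By (1), the slices $T'$ and $T''$ of $F_Q$ at the times $t'$ and $t''$ have the same endpoints, up to an isotopy of $\partial D$ which we suppress.

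\begin{prop}\label{prop:box}
If $Q$ is a flat box, then $F_Q$ has exactly one lift $\lrb{T'}\to\lrb{T''}$.
\end{prop}

\begin{proof}
The boundary of $F_Q$ is a web in a $3$-sphere, with diagram $\overline{T'}\cup T''$. It lies on the boundaries of the $3$-balls. Remove a small disk, disjoint from the web, from each of these $2$-spheres. The remaining oriented disks can be isotoped to lie side by side in the plane. So $\overline{T'}\cup T''$ is isotopic to a planar web $\Gamma$, and uniqueness follows from Lemmas~\ref{lem:free} and~\ref{lem:unique}.

The $3$-balls also exhibit $F_Q$, as an abstract foam, as a planar foam $\emptyset\to\Gamma$. Follow this planar foam by the equivalences of Proposition~\ref{prop:norm} along a sequence of moves from $\Gamma$ to $\overline{T'}\cup T''$. We obtain a lift of $F_Q$, viewed as a foam $\emptyset\to\overline{T'}\cup T''$.

It remains to bend this lift. Draw $T'$ and $T''$ with all their endpoints at the bottom, and create the closed diagram $T''\,\overline{T'}$ above $T'$. Then cancel $\overline{T'}\,T'$ one elementary layer at a time, starting in the middle. A cup, cap or vertex is canceled against its mirror by a planar foam, and a crossing is canceled by a Reidemeister II move. Every step has a lift, and the cancellation traces out the bent product foam on $T'$. The composite is therefore a lift of $F_Q\colon T'\to T''$.
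\end{proof}

\subsection{General position}

We call a spatial foam \textit{tame} if it satisfies the following conditions.
\begin{enumerate}
\item[(T1)] For each $t$, only finitely many points $(p,t)$ are irregular.
\item[(T2)] The regular times are dense.
\item[(T3)] Each point $q\in F$ above an irregular point has a supporting hypersurface on which $t$ is not critical at $q$, and with which the line through $q$ in the $z$-direction has finite order of contact.
\end{enumerate}

\begin{lem}\label{lem:tame}
Every spatial foam is isotopic to a tame foam. Isotopic tame foams are isotopic through tame foams.
\end{lem}

\begin{proof}
Let $F_s$, $s\in[0,1]$, be an isotopy. We perturb the ambient isotopy for $0<s<1$, away from the product regions, using the multijet transversality theorem \cite[Theorem II.4.13]{GG73}.

A slice has an irregular point only if one of the following occurs:
\begin{itemize}
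\item it contains a singular vertex, a marked point, or a critical point of $t$ on a facet or seam;
\item at one of its points, $\partial_z$ is tangent to a facet, or to a supporting hypersurface at a seam;
\item its projection has a double point involving a seam, a tangential double point, or a triple point.
\end{itemize}
For fixed $(t,s)$, each of these conditions has codimension at least one. Conditions at distinct points of the foam are independent. There are two parameters $(t,s)$, so generically no slice has three irregular points. This gives (T1). For two fixed times there is only the parameter $s$, so generically no $F_s$ has two irregular rational times. This gives (T2).

For (T3), choose countably many supporting hypersurfaces covering $F_0$, such that each point of a facet lies on two that are transverse there. Carry them along by the isotopy. At a point of a facet, $t$ is critical on at most one of the two. At a point of a seam or a singular vertex, criticality imposes three conditions on at most two parameters, counting $s$. Finally, tangency of order five between a hypersurface and a line in the $z$-direction imposes five conditions on four parameters.

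Thus $F_s$ is tame for $0<s<1$. This proves the second statement, and applying it to a constant isotopy proves the first.
\end{proof}

\begin{lem}\label{lem:boxes}
Let $F$ be tame and let $t_0\in I$. There are arbitrarily small disjoint disks $D_1,\dots,D_k$ around the irregular points at time $t_0$, and a number $\epsilon>0$, with the following property. For all regular times $t'<t''$ within $\epsilon$ of $t_0$, the sets $D_j\times[t',t'']$ are flat boxes, and they contain all irregular points with $t\in[t',t'']$.
\end{lem}

\begin{proof}
Let $(p,t_0)$ be irregular, and take coordinates $(x,y)$ centered at $p$. By (T3), finitely many points of $F$ lie above $(p,t_0)$. Let $q$ be one of them, and let $V$ be a hypersurface as in (T3). Near $q$, the slice $S=V\cap\{t=t_0\}$ is a smooth surface.

We claim that $q$ is an isolated critical point of $x^2+y^2$ on $S$. This is clear if $S$ is transverse to $\partial_z$. Otherwise, after a rotation and a translation, $S$ is a graph $x=f(y,z)$ with $df(0)=0$. We have $f(0,z)=z^mu(z)$ with $m\ge2$ and $u(0)\ne0$. At a critical point near $q$,
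\[y=-ff_y,\qquad ff_z=0.\]
If $f=0$, then $y=0$ and so $z=0$. If $f\ne0$, then $y=o(f)$. Since $f=f(0,z)+O(y)$, this forces $z\ne0$ and $y=o(z^m)$. Then $f_z=mu(0)z^{m-1}(1+o(1))\neq0$, a contradiction. This proves the claim.

Let $D$ be a small round disk centered at $p$. By the claim, the part of $S$ near $q$ lying above $D$ is a disk, transverse to $\partial D\times\RR$. These disks, one for each $q$, are disjoint and contain the whole slice of $F$ above $D$. By (T1) and Sard's theorem, we can choose the radius so that $\partial D$ is transverse to the slice and avoids its crossings, vertices and irregular points.

All of this persists for $t$ near $t_0$. Since $t$ is not critical on $V$, the disks sweep out $3$-balls. The last assertion holds because the set of irregular points is compact.
\end{proof}

\subsection{The functor}

A \textit{box decomposition} of $F$ consists of regular times $0=t_0<\dots<t_m=1$ and, for each $l$, finitely many disjoint flat boxes $D\times[t_{l-1},t_l]$ containing all irregular points in that time interval. By Lemma~\ref{lem:boxes}, (T2) and compactness, every tame foam has a box decomposition.

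\begin{con}\label{con:map}
Fix a box decomposition. On each interval $[t_{l-1},t_l]$, the diagram outside the disks moves by an isotopy. Extend it to an isotopy of $\Sigma$ preserving the disks, and take the induced isomorphism of complexes. Follow this by the lift of Proposition~\ref{prop:box} in each disk. Let $\lrb{F}$ be the composite over all $l$.
\end{con}

The order of the disks is irrelevant, since lifts have even homological degree. So is the choice of extension: changing it changes the map inside a disk to another lift of the same foam, and that lift is unique.

\begin{lem}\label{lem:indep}
For a tame foam $F$, the map $\lrb{F}$ does not depend on the box decomposition.
\end{lem}

\begin{proof}
Suppose two decompositions are given. Every irregular point lies in the interior of a box of each. By Lemma~\ref{lem:boxes} there is a third decomposition whose times include those of both, and each of whose boxes lies in a box of both.

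Let $Q$ be a box of one of the given decompositions. Inside $Q$, the third decomposition produces a composite of lifts, hence a lift of $F_Q$. By Proposition~\ref{prop:box}, this is the map assigned to $Q$. Outside the boxes, the two decompositions use the same isotopy of diagrams.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F_s$ be an isotopy through tame foams, and fix a box decomposition of $F_{s_0}$. The conditions that define a box decomposition are open, so it is also a box decomposition of $F_s$ for $s$ near $s_0$. Outside the boxes, the projections of $F_s$ and $F_{s_0}$ differ by a small isotopy of $\Sigma\times I$ that preserves the levels and the boxes. Inside each box the abstract foam is unchanged, so this isotopy intertwines the two lifts, by uniqueness.

Hence $\lrb{F_s}$ is locally constant in $s$. By Lemmas~\ref{lem:tame} and~\ref{lem:indep}, $\lrb{F}$ is well defined on isotopy classes of spatial foams. Concatenating decompositions shows that composition is preserved, and a product foam needs no boxes. So we have a functor.

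Property (1) follows from the construction, because a planar foam lifts itself. When $\Sigma$ is a disk, the construction also shows that
\begin{equation}\label{eq:lift}
\lrb{F}\text{ is a lift of the abstract foam underlying }F.
\end{equation}
By Lemmas~\ref{lem:free} and~\ref{lem:unique}, the trace of a Reidemeister move or fork slide therefore induces the equivalence of Proposition~\ref{prop:norm}. For tangles, the equivalence realizing a Reidemeister move is unique up to sign \cite[Lemma 4.6]{ETW18}. This gives (2).

Lifts are homogeneous of even homological degree, which is the first part of (3). By \cite[Section 4.9]{QWa22}, a framed foam is isotopic to a composite of planar foams and local framed moves. The latter are combinations of Reidemeister II and III moves, fork slides, and cancellations of opposite kinks. These have bidegree $(0,0)$, and the degree of a foam is additive. This proves (3).
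\end{proof}

\section{The sweep-around move}\label{sec:sweep}

Let $T$ be a diagram with two endpoints, and let $D$ be its closure by an arc on the right. The \textit{sweep-around move} passes this arc over $T$ to the left, and then back under $T$. Its trace is a foam from $D$ to itself.

A generic isotopy in $S^3\times I$ meets $\{\infty\}\times I$ finitely many times. It does so only at points of facets, since the seams trace out a set of dimension two in a space of dimension five. As in \cite[Sections 3 and 4]{MWW22}, each such passage inserts a sweep-around move, up to isotopy in $\RR^3\times I$. So we must show that this move induces the identity.

\begin{lem}\label{lem:filtered}
Consider a Reidemeister III move in which an arc passes over, or under, a crossing with complex $[\Gamma_0\to\Gamma_1\to\cdots]$. Let $U(\Gamma_k)$ and $U'(\Gamma_k)$ be the diagrams with the crossing replaced by $\Gamma_k$, before and after the move. The lift of the identity is represented by a chain map with components $\lrb{U(\Gamma_k)}\to\lrb{U'(\Gamma_l)}$ for $l\ge k$ only, whose diagonal components lift the identity.
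\end{lem}

\begin{proof}
Sliding the arc across $\Gamma_k$ gives chain maps $g_k\colon\lrb{U(\Gamma_k)}\to\lrb{U'(\Gamma_k)}$ that lift the identity. By Lemma~\ref{lem:free}, each module $\Hom^*(U(\Gamma_k),U'(\Gamma_l))$ is free and lies in homological degree $0$.

By Lemma~\ref{lem:unique}, the $g_k$ commute with the differential of the crossing up to homotopy. These homotopies are the components with $l=k+1$. Inductively, the obstruction to finding the component with $l=k+n$, for $n\ge2$, is a class of homological degree $1-n$ in $\Hom^*(U(\Gamma_k),U'(\Gamma_{k+n}))$, so it vanishes. We obtain a filtered chain map. (This is a standard lifting argument, cf.\ \cite{EH24}.)

Apply $\cZ_\bb$. On both sides, $\Phi$ identifies the first page of the spectral sequence of the filtration with the localized complex of the crossing, tensored with the line of the arc. Our map induces the identity on this page. By Lemma~\ref{lem:line} the second page has dimension at most one, so it is $\cH_\bb$. Hence the map lifts the identity.
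\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Filter the complex of each frame of the sweep-around move by the homological degree that comes from the crossings of $T$. The Reidemeister I and II moves and the fork slides in this movie do not involve those crossings. For the Reidemeister III moves we use Lemma~\ref{lem:filtered}. The result is a filtered chain map $\lrb{D}\to\lrb{D}$. Its diagonal part preserves each resolution of $T$, and acts on it by a composite of lifts of the identity.

The shifts from the Reidemeister I moves cancel, so the map has homological degree $0$. On $\lrb{D}$ the filtration degree is the homological degree, so the map equals its diagonal part. Each resolution of $D$ is a planar web. By Lemmas~\ref{lem:free} and~\ref{lem:unique}, the only lift of its identity is the identity.
\end{proof}

\section{Closed foams and superposition}\label{sec:closed}

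\begin{exmp}\label{ex:torus}
Let $N\ge3$, and embed the $3$-torus in $\RR^4$. Take its three coordinate $2$-tori, labeled $1$. Replace a neighborhood of the triple point by the foam $G$, and the rest of each double curve by $B$ times an interval. The resulting closed foam $F$ has three facets labeled $1$, one on each torus. A coloring is a choice of three distinct pigments for these facets.

For every coloring, each nonempty $F_i$ or $F_{ij}$ is a torus. Any two of the three pigments overlap in an annulus, on which they exchange sides, so $\theta_{ij}=1$ for each of the three pairs. Hence $\langle F,c\rangle=-1$. The six sectors of $G$ show all six orderings of the three pigments, so $\tau(F,c)=1$. Therefore
\[\sum_c\langle F,c\rangle=-N(N-1)(N-2),\qquad\cZ(F)=N(N-1)(N-2).\]
\end{exmp}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Remove a point of $S^4$ not on $F$, and regard $F$ as a morphism $\emptyset\to\emptyset$. The formula follows from \eqref{eq:closed} and \eqref{eq:lift}. Example~\ref{ex:torus} gives the last statement.
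\end{proof}

\begin{rem}
More generally, let $F\colon T_0\to T_1$ be a foam between closed webs in $\RR^3$. By \eqref{eq:lift}, the induced map on homology modulo $R$-torsion depends only on the abstract foam underlying $F$. So only the torsion in equivariant homology can distinguish two embeddings of one foam.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:stack}]
Place one web above the other and perturb to general position, and do the same for foams. By Theorem~\ref{thm:main} this defines a bifunctor on isotopy classes, and different perturbations give canonically isomorphic complexes. It remains to see that a defining relation of $\Foam(\Sigma)$ in one factor is sent to zero. Such a relation is supported over a disk. Conjugate by an isotopy that moves the other web off this disk. By Theorem~\ref{thm:main}(1), the image is then the relation itself.
\end{proof}

\section{Normalizing the crossings}\label{sec:norm}

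In this section we prove Proposition~\ref{prop:norm}. For two diagrams of the same abstract web, write $T\sim T'$ if some homotopy equivalence $\lrb{T}\to\lrb{T'}$ lifts the identity. This is an equivalence relation, and it is compatible with planar composition.

If the abstract web is a forest, each boundary coloring extends in at most one way. A homogeneous equivalence $f$ of even homological degree then acts on the line of each coloring by a nonzero scalar, computed using $\Phi$. We call these scalars the \textit{coefficients} of $f$. Thus $f$ lifts the identity exactly when all its coefficients are $1$.

\begin{lem}\label{lem:attach}
Let $f\colon\lrb{T}\to\lrb{T'}$ be such an equivalence. Let $\widetilde T$ and $\widetilde T'$ be obtained by attaching the same diagram to $T$ and $T'$, in such a way that every coloring of $T$ extends. If $\widetilde T$ is rigid and $\widetilde T\sim\widetilde T'$, then $f$ or $-f$ lifts the identity.
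\end{lem}

\begin{proof}
The equivalence $\lrb{\widetilde T}\to\lrb{\widetilde T'}$ induced by $f$ acts by the coefficients of $f$. By rigidity it is plus or minus a lift of the identity.
\end{proof}

\subsection{Uncolored crossings}

\begin{lem}\label{lem:thin}
The vectors $\phi^+(i,j)$ can be chosen so that the uncolored positive right-hand kink is $\sim$ a straight strand, and $\sigma^2Y_2\sim Y_2$.
\end{lem}

\begin{proof}
Choose an equivalence that removes the kink. Its coefficient at the pigment $i$ involves only $\phi^+(i,i)$, and we rescale this vector to make the coefficient $1$.

Next choose an equivalence $\eta$ from $\lrb{\sigma Y_2}$ to a shift of $\lrb{Y_2}$. Let $\ell_{jk}$ span the line of $Y_2$ with pigments $(j,k)$. Then $\eta$ sends $\phi^+(j,k)\otimes\ell_{jk}$ to a multiple $\alpha_{jk}\ell_{kj}$, suitably shifted. Applying $\eta$ twice gives an equivalence $\lrb{\sigma^2Y_2}\to\lrb{Y_2}$ of even degree. Its coefficient at $(j,k)$ is $\alpha_{jk}\alpha_{kj}$, up to a sign that does not depend on the coloring. This is symmetric in $j$ and $k$. So rescaling $\phi^+(j,k)$ for $j<k$ makes all coefficients $1$.
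\end{proof}

We keep this choice from now on.

\begin{lem}\label{lem:slide}
We have
\[C_{1,2}(\one\boxtimes B)\sim(B\boxtimes\one)C_{1,2},\qquad C_{2,1}(B\boxtimes\one)\sim(\one\boxtimes B)C_{2,1},\qquad\sigma_2\sigma_1\sigma_2\sim\sigma_1\sigma_2\sigma_1.\]
\end{lem}

\begin{proof}
Let $g\colon\lrb{C_{1,2}(\one\boxtimes B)}\to\lrb{(B\boxtimes\one)C_{1,2}}$ be the composite of two fork slides. A coloring consists of a pigment $i$ on the upper strand, distinct inputs $(j,k)$ of $B$, and outputs $(j',k')$ equal to $(j,k)$ or $(k,j)$. Choose the vectors $\phi^+(i,\{j,k\})$ arbitrarily for the moment. The coefficient of $g$ is then a product $\mu(i;j,k)\nu(i;j',k')$ of coefficients of the two fork slides.

\medskip\noindent\textit{Step 1: the unzip.}
Let $u$ and $u'$ be the maps induced by the unzip from the source and the target of $g$ to $\lrb{C_{1,2}}$. By Lemma~\ref{lem:rigid}(2), $u'g\simeq\pm u$. Change the sign of $g$ if necessary, so that $u'g\simeq u$. When $(j',k')=(j,k)$, the maps $u$ and $u'$ act by the same nonzero scalar. So $\mu(i;j,k)\nu(i;j,k)=1$. The remaining coefficients of $g$ are
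\[\lambda(i;j,k)=\mu(i;j,k)/\mu(i;k,j),\]
and therefore
\begin{equation}\label{eq:lambda}
\lambda(i;j,k)\,\lambda(i;k,j)=1.
\end{equation}
We must show that $\lambda=1$.

\medskip\noindent\textit{Step 2: repeated pigments.}
The complex of $\sigma$ is the cone of the unzip. So $g$, the identity of $\lrb{C_{1,2}}$, and a homotopy between $u'g$ and $u$ assemble to an equivalence $r\colon\lrb{\sigma_2\sigma_1\sigma_2}\to\lrb{\sigma_1\sigma_2\sigma_1}$. Color the top, middle and bottom strands by $i,j,k$. If $j=k$, the localized homology comes from the part $C_{1,2}$ of the cone. Otherwise it comes from the part containing $B$. Thus
\[r(i,j,j)=1,\qquad r(i,j,k)=\lambda(i;j,k)\quad(j\ne k).\]

Now repeat Step 1 and this construction with the bottom strand passing under $B$. We get an equivalence $g'$ for the second relation of the lemma, with coefficients $1$ and $\lambda'(k;i,j)$. We also get an equivalence $r'$ in the direction opposite to $r$, with
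\[r'(i,i,k)=1,\qquad r'(i,j,k)=\lambda'(k;i,j)\quad(i\ne j).\]
By rigidity $r'r\simeq\pm1$, and the coloring $(i,i,i)$ shows that the sign is $+$. Hence $\lambda(j;j,k)=r(j,j,k)=1$. By \eqref{eq:lambda}, also $\lambda(j;k,j)=1$.

\medskip\noindent\textit{Step 3: distinct pigments.}
Let $i,j,k$ be distinct. For the boundary colorings $(i,j,k)\to(j',k',i)$, the functor $\cZ_\bb$ kills all terms of the source and target of $g$ except the lowest ones, $B_2B_1B_2$ and $B_1B_2B_1$. Each of these gives a line. The component of $g$ between them has degree $0$. By Lemma~\ref{lem:rigid}(3) it is $mG$ for a rational number $m$; the computation below shows in particular that $G\neq0$.

The coloring of $G$ is determined by an ordering of $i,j,k$ in each sector. The table lists the four sectors along the source and along the target, from input to output. The first and last sectors are shared.
\[\begin{array}{c|c|c}
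(j',k')&\text{along }B_2B_1B_2&\text{along }B_1B_2B_1\\\hline
(j,k)&ijk,\ ijk,\ jik,\ jki&ijk,\ jik,\ jki,\ jki\\
(k,j)&ijk,\ ikj,\ kij,\ kji&ijk,\ jik,\ jki,\ kji
\end{array}\]
In both rows, each pair of pigments shares exactly one thick edge of the source and one of the target. The two pigments overlap in a band, made of the two corresponding arms and the hexagon. Each $F_l$ is empty or a disk meeting the source in an arc, and each $F_{ll'}$ is a disjoint union of such disks. So all the numbers $\chi'$ in \eqref{eq:Z} vanish.

The two sides of each band join merge to merge and split to split. Hence $\Theta$ is the identity of the unordered tensor product of three lines, one for each pair of pigments. It follows that $\cZ(G,c)$ is $(-1)^\tau$ times this identity. In the first row, each ordering that occurs does so in exactly two of the six sectors, so $\tau$ is even. In the second row, each of the six orderings occurs once, so $\tau=1$.

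There is one more sign. For $l\in\{j,k\}$, write $\phi^+(i,l)=\vartheta\otimes e_l$. Here $\vartheta$ is the homological shift, and $e_l$ is an odd vector in the line of the thick edge shared by $i$ and $l$. The chain map matches the two shifts $\vartheta$ of the source with those of the target in the order in which the upper strand meets the crossings, whatever the coloring. But $\Theta$ matches the vectors $e_l$ by their pigments. The upper strand meets them in the order $e_{j'},e_{k'}$ in the source, and in the order $e_j,e_k$ in the target. So the second row has a Koszul sign $-1$ relative to the first.

This sign cancels $(-1)^\tau$, and the two coefficients of $g$ are equal. Hence $\lambda(i;j,k)=1$.

\medskip
We have shown that $g$ and $r$ lift the identity. Therefore so does $r'=r^{-1}$. Thus $\lambda'=1$, and $g'$ lifts the identity as well.
\end{proof}

\begin{rem}
If $(-1)^\tau$ were omitted from \eqref{eq:Z}, Proposition~\ref{prop:ff} would still hold. But Step 3 would give $\lambda(i;j,k)=-1$, and no normalization could correct this.
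\end{rem}

\subsection{Colored crossings}

\begin{lem}\label{lem:cable}
The vectors $\phi^+(A,A')$ can be chosen, extending the choice of Lemma~\ref{lem:thin}, so that for all merge trees and split trees
\[\sigma_{a,b}(M_a\boxtimes M_b)\sim(M_b\boxtimes M_a)C_{a,b},\qquad C_{a,b}(Y_a\boxtimes Y_b)\sim(Y_b\boxtimes Y_a)\sigma_{a,b}.\]
\end{lem}

\begin{proof}
By the MOY square and digon relations, a shift of $\Delta_a$ is a direct summand of $\Delta_{a-1}B_{a-1}\Delta_{a-1}$. By induction it is a summand of a product of webs $B_i$. By Lemma~\ref{lem:slide}, such products slide through $C_{a,b}$ by lifts of the identity. Compose these with the inclusions and projections of the summands. We get lifts of the identity in both directions between
\[C_{a,b}(\Delta_a\boxtimes\Delta_b)\quad\text{and}\quad(\Delta_b\boxtimes\Delta_a)C_{a,b}.\]
They are mutually inverse by Lemmas~\ref{lem:free} and~\ref{lem:unique}.

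Fix the trees, and choose equivalences $f_M$ and $f_Y$ of bidegree $(0,0)$ for the two relations in the statement. Their coefficients are indexed by the sets $A,A'$ together with an enumeration $e$ of each. Together, $f_Y$ and $f_M$ give another equivalence between the two displayed diagrams. Its coefficients are $f_Y(e')f_M(e)$, where $e$ and $e'$ are any two enumerations of the same pair $A,A'$.

By rigidity, all these products equal one and the same sign. So $f_M(e)$ depends only on $A$ and $A'$. Rescale $\phi^+(A,A')$ to make it $1$. Then $f_M$ and one of $\pm f_Y$ lift the identity. For $a=b=1$ we take $f_M$ to be the identity, and nothing is rescaled.

For other trees, conjugate by the associativity isomorphisms. These are planar foams, and the same abstract foam occurs on both sides.
\end{proof}

\begin{lem}\label{lem:twist}
Let $\beta$ be the positive full twist on $a$ uncolored strands. Then $\beta Y_a\sim Y_a$.
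\end{lem}

\begin{proof}
Let $\gamma$ be a positive braid. By associativity and Theorem~\ref{thm:inv}, $\lrb{\gamma Y_a}$ is equivalent to a shift of a split tree in which the strands $i$ and $i+1$ leave from a common vertex. Conjugate the equivalence $\sigma^2Y_2\sim Y_2$ by this one. The braid $\sigma_i^2$ does not change the coloring, so the scalars of the conjugating equivalence cancel. Hence $\sigma_i^2\gamma Y_a\sim\gamma Y_a$.

The full twist is a product of words $\sigma_k\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_k$. We remove the squares from each word one at a time, from the inside out.
\end{proof}

\subsection{The moves}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
We keep the vectors $\phi^+$ of Lemma~\ref{lem:cable}.

\medskip\noindent\textit{Positive braid-like moves.}
Consider a fork slide with positive crossings, in which all edges point upward and the moving strand crosses the thick edge on one side of the move. Attach merge trees to all inputs if the vertex is a merge, and split trees to all outputs if it is a split. By Lemma~\ref{lem:cable}, both sides become $\sim$ the same composite of $C_{a,b}$ with trees. So the move lifts the identity, by Theorem~\ref{thm:inv} and Lemmas~\ref{lem:rigid}(1) and~\ref{lem:attach}.

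The positive braid-like Reidemeister III move is treated in the same way. After attaching merge trees, Lemma~\ref{lem:cable} replaces both sides by cabled braids. These are related by the uncolored move of Lemma~\ref{lem:slide}.

\medskip\noindent\textit{Reidemeister II moves.}
Choose an equivalence $\sigma_{a,b}^{-1}\sigma_{a,b}\simeq\one$. Each of its coefficients involves a different vector $\phi^-(A,A')$, and we choose these vectors to make all coefficients $1$. This completes the normalization. Attaching $\sigma_{a,b}$ and using Lemma~\ref{lem:attach}, we also get $\sigma_{a,b}\sigma_{a,b}^{-1}\sim\one$.

Suppose next that the two strands are oppositely oriented. Create a small circle on the far side of the second strand, with the label of the first. Push it across the second strand by a braid-like Reidemeister II move, and join it to the first strand by a saddle. This movie realizes the move, and its abstract foam is the identity. So the identity has a lift, and the reversed movie gives a lift in the other direction. The two lifts are inverse by Lemmas~\ref{lem:free} and~\ref{lem:unique}.

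\medskip\noindent\textit{The other slides.}
Conjugating by Reidemeister II moves reverses the direction of the strand in a fork slide. Such moves also change which of the three edges is crossed alone. So all fork slides follow from those already treated. Likewise, all oriented Reidemeister III moves follow from the positive braid-like move and the Reidemeister II moves \cite{Pol10}.

\medskip\noindent\textit{Reidemeister I moves.}
Attach $Y_a$ to a positive right-hand kink labeled $a$, and slide the tree through the kink. By Reidemeister II and III moves, the cabled kink becomes a full twist with an uncolored positive right-hand kink on each strand. Lemmas~\ref{lem:thin} and~\ref{lem:twist} remove the kinks and the twist. The move has even homological degree by Theorem~\ref{thm:inv}, so Lemma~\ref{lem:attach} applies to it.

To make a positive left-hand kink, create a circle, turn it into a figure eight by a positive right-hand kink, and join the new lobe to the strand by a saddle. The abstract foam is again the identity. As before, this movie and its reverse give inverse lifts. Finally, a negative kink cancels a positive kink on the opposite side, by Reidemeister II and III moves.
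\end{proof}

\end{document}
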